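# COSET REPRESENTATIVES IN FUSION CATEGORIES AND THE THEOREM OF FROBENIUS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** A malnormal subgroup of a finite group has a set of coset representatives forming a normal subgroup. We study the same question for a malnormal subcategory of a fusion category. If the subcategory has integer dimension, we show that it comes from a finite group $G$, and that it has a complement which is the neutral part of a $G$-grading. This gives a Frobenius theorem for semisimple Hopf algebras. Wielandt's extension of the theorem holds for all fusion categories. For irrational dimension the Frobenius theorem fails, and in the pseudo-unitary case we show that failure is governed by a norm equation.

## 1. INTRODUCTION

Beggs [1] built a tensor category from a group $X$, a subgroup $G$ and a set $M$ of coset representatives. Its associator comes from a function $\tau:M\times M\to G$, which records the failure of $M$ to be closed under multiplication. The best known condition under which $\tau$ can be removed is due to Frobenius [5]. If $G\cap xGx^{-1}$ is trivial for all $x\notin G$, then $M$ can be chosen to be a normal subgroup.

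Here $X$ and $G$ are replaced by a fusion category $\mathcal C$ and a fusion subcategory $\mathcal D$. Cosets in this setting were studied in [2]. A set of representatives closed under the tensor product gives an exact factorisation, as studied in [6, 9, 4]. Those papers begin with a factorisation, and our problem is to produce one. The analogue of Frobenius's hypothesis is called malnormality (Definition 2.1).

**Theorem A.** *Let $\mathcal D$ be a malnormal subcategory of a fusion category $\mathcal C$, and suppose that $\operatorname{FPdim}\mathcal D$ is an integer.*

1. *The simple objects of $\mathcal D$ are invertible, and so form a group $G$.*
2. *There is a unique $G$-grading of $\mathcal C$ in which each $g\in G$ has degree $g$. Conjugation by $G$ acts freely on the non-unit simple objects of the neutral component $\mathcal N$.*
3. *Every object of $\mathcal C$ has integer dimension. If $|G|$ is even, then every simple object of $\mathcal C$ is invertible.*

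No pivotal structure or condition on dimensions is assumed for $\mathcal C$. The condition on $\mathcal D$ cannot be dropped, as a known unitary category of rank 6 shows (Example 2.4). In the next statement $\mathcal D_{\rm ad}$ is the subcategory generated by the objects $V\otimes V^*$ for $V$ simple in $\mathcal D$.

**Theorem B.** *Let $\mathcal D$ be a pseudo-unitary malnormal subcategory of a fusion category $\mathcal C$, and put $F=\operatorname{FPdim}\mathcal D$. Then the dimensions of the simple objects of $\mathcal D_{\rm ad}$ form a basis of $\mathbb Q(F)$ over $\mathbb Q$. If $F$ has degree 2, then $\mathcal D_{\rm ad}$ has the Fibonacci fusion rules. If $F$ has degree at least 3, then for the given $\mathcal D$ there are only finitely many possible $\mathcal C$, up to equivalence.*

Section 3 is Frobenius's argument with exceptional characters, carried out in the Grothendieck ring. Together with Section 5 it needs only the fusion rules, and I claim no new method for it. The new step is in Section 4, where the arithmetic of Ostrik's formal codegrees [12, 13] forces the subcategory to come from a group.

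The results stop short of a full classification. I have not proved that $\mathcal N$ is nilpotent, which would extend Thompson's theorem [15]. Nor have I determined which of the cases allowed by Theorem B occur, apart from the example.

All categories are over $\mathbb C$, and [3] is the general reference.

## 2. Cosets of a subcategory

Take a fusion category $\mathcal C$ and a fusion subcategory $\mathcal D$, different from both $\mathcal C$ and $\mathrm{Vec}$. We write $d_V$ or $d(V)$ for the Frobenius–Perron dimension, and often omit the sign $\otimes$.

**Definition 2.1.** Call $\mathcal D$ *malnormal* if there are simple objects $X_1,\dots,X_m$ such that the objects
$$V\otimes X_j\otimes W\qquad (V,W\text{ simple in }\mathcal D,\ 1\le j\le m)$$
are simple, pairwise non-isomorphic, and exhaust the simple objects outside $\mathcal D$.

Put $F=\operatorname{FPdim}\mathcal D$, and define the index $i$ by $\operatorname{FPdim}\mathcal C=iF$. If $\mathcal D$ is malnormal, adding up squares of dimensions gives
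$$i=1+Fs,\qquad\text{where }\ s=\sum_j d(X_j)^2. \tag{1}$$
In particular $i$ and $s$ are positive algebraic integers.

**Example 2.2.** Let $\mathcal C$ and $\mathcal D$ be the categories of vector spaces graded by finite groups $X\supset G$, with any associator. Malnormality says that $G\times G$ acts freely on each double coset other than $G$. This is the hypothesis of Frobenius.

**Example 2.3.** Let a non-trivial finite group $G$ act on a fusion category $\mathcal N\ne\mathrm{Vec}$, freely on its non-unit simple objects. Then $\mathrm{Vec}_G$ is malnormal in $\mathcal N\rtimes G$. To see this, take a simple $M\neq1$ in $\mathcal N$ with $gMh\cong M$. Comparing degrees gives $h=g^{-1}$, and then freeness gives $g=1$.

For instance, let $G=\mathbb Z/3$ act on the Heisenberg group of order $7^3$ by $(x,y,z)\mapsto(2x,2y,4z)$. By Brauer's permutation lemma we can take $\mathcal N$ to be the representation category of this group. It has simple objects of dimension 7, so the parity condition in Theorem A is needed.

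**Example 2.4.** In [7] (see also [8]) there is a unitary fusion category generated by objects $\alpha$ and $\rho$ with $\alpha^2=1$, $\rho^2=1\oplus\rho$ and $(\rho\alpha)^3\cong(\alpha\rho)^3$. Put $\mu=\alpha\rho\alpha$. The subcategory $\mathcal C$ generated by $\rho$ and $\mu$ has six simple objects,
$$1,\quad\rho,\quad\mu,\quad\rho\mu,\quad\mu\rho,\quad\rho\mu\rho\cong\mu\rho\mu .$$
So $\mathcal D=\langle\rho\rangle$ is malnormal, with $X_1=\mu$.

A fusion subcategory containing any of the last three objects contains both $\rho$ and $\mu$, as we see by multiplying the object by its dual on either side. Hence there is no subcategory of rank 3, and $\mathcal D$ has no complement.

We shall use the following facts. Let $K$ be the complexified Grothendieck ring of a fusion category. It is a finite dimensional $C^*$-algebra in which $\|V\|=d_V$. It has a trace $t$, given by the coefficient of the unit object. The *formal codegrees* $f_E$ of its irreducible modules are defined by
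$$t=\sum_E\chi_E/f_E ,$$
where $\chi_E$ is the character of $E$.

**(a)** [12] The $f_E$ are positive algebraic integers. The module given by $d$ has formal codegree equal to the Frobenius–Perron dimension of the category. Automorphisms $\sigma$ of $\mathbb C$ permute the irreducible modules, and $f_{\sigma E}=\sigma(f_E)$. For $x\in K$, the sum $\sum_V VxV^*$ over simple objects acts on $E$ as the scalar $f_E\chi_E(x)$.

**(b)** [13, Theorem 2.13] If the category is spherical of global dimension $F$, then for each $E$ its centre has a simple object of dimension $F/f_E$ whose underlying object contains the unit exactly $\dim E$ times.

**(c)** [3, Propositions 8.23, 8.24] A fusion category of integer Frobenius–Perron dimension is pseudo-unitary. A pseudo-unitary category has a spherical structure whose dimensions are the $d_V$.

**Proposition 2.5.** *Let $E$ be an irreducible module of dimension $l$ for the Grothendieck ring of $\mathcal C$. Then $lf_E\le\operatorname{FPdim}\mathcal C$. If equality holds, each simple $V$ acts as $d_V\,\pi(V)$ with $\pi(V)$ unitary, and*
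$$\pi(W)=\pi(U)\,\pi(V)\quad\text{for every simple constituent $W$ of }U\otimes V.$$

**Proof** Make $E$ a $*$-representation. By (a), $\sum_V VV^*$ acts as $lf_E$, and each term is at most $d_V^2$. This gives the inequality, and equality forces $VV^*=d_V^2$ on $E$ for every $V$. In that case
$$\pi(U)\pi(V)=\sum_W\frac{N_{UV}^W\,d_W}{d_Ud_V}\;\pi(W),$$
where $N_{UV}^W$ is the multiplicity of $W$ in $U\otimes V$. The right hand side is a convex combination of unitaries. A unitary is an extreme point of the unit ball, so every $\pi(W)$ which occurs equals the left hand side. $\square$

## 3. Extending representations

Take fusion categories $\mathcal B\subset\mathcal D\subset\mathcal C$, with $F$ and $i$ as before. Let $K_0\subset K$ be the complexified Grothendieck rings of $\mathcal D$ and $\mathcal C$. Define an idempotent and two semisimple algebras by
$$p=\frac1{\operatorname{FPdim}\mathcal B}\sum_{V\in\mathcal B\text{ simple}}d_V\,V,\qquad A_0=pK_0p,\qquad A=pKp .$$
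The irreducible $A$-modules are the non-zero spaces $pW$, for $W$ an irreducible $K$-module. We give $pW$ the formal codegree of $W$, and do the same for $A_0$.

In this section we assume that $\dim A_0\ge2$, and that for some $m$
$$A\cong A_0\oplus(A_0\otimes A_0)^{m}\quad\text{as an $A_0$-bimodule.}\tag{2}$$
This holds with $\mathcal B=\mathrm{Vec}$ if $\mathcal D$ is malnormal. Other choices of $\mathcal B$ will be used only in Section 5.

**Proposition 3.1.** *Every irreducible $A_0$-module $E$ is the restriction of a unique irreducible $A$-module $\widetilde E$. Every other irreducible $A$-module is free over $A_0$.*

**Proof** Let $\mathbf d_0$ and $\mathbf d$ be the one dimensional modules of $A_0$ and $A$ given by $d$, and set $\widetilde{\mathbf d}_0=\mathbf d$. For $E\ne\mathbf d_0$ of dimension $l$, consider the virtual module
$$U_E=\operatorname{Ind}E-l\operatorname{Ind}\mathbf d_0 .$$
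By (2) we have $\operatorname{Res}\operatorname{Ind}E=E+ml\,A_0$. The free terms therefore cancel in $\operatorname{Res}U_E=E-l\,\mathbf d_0$.

Using reciprocity, in the inner product for which irreducible modules are orthonormal,
$$\langle U_E,U_E\rangle=1+l^2,\qquad\langle U_E,\mathbf d\rangle=-l .$$
So $U_E+l\,\mathbf d$ is plus or minus an irreducible module. It restricts to $E$, so the sign is plus, and we call it $\widetilde E$.

An irreducible module $W$ which is none of the $\widetilde E$ is orthogonal to every $U_E$. Then $\operatorname{Res}W$ contains each $E$ with $\dim E$ times the multiplicity of $\mathbf d_0$, so it is free. A free module is not irreducible, since $A_0$ has a one dimensional module and $\dim A_0\ge2$. This proves uniqueness. $\square$

**Proposition 3.2.** *If $E$ has dimension $l$, then*
$$\frac1{f_{\widetilde E}}=\frac1{f_E}-l\,\eta,\qquad\text{where }\ \eta=\frac1F-\frac1{iF}. \tag{3}$$

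**Proof** Extend $w(W)=1/f_W$ additively to virtual $A$-modules. Choose an idempotent $e\in A_0$ with $A_0e\cong E$. Then $\operatorname{Ind}E=Ae$ contains $W$ with multiplicity $\chi_W(e)$, so
$$w(\operatorname{Ind}E)=t(e)=1/f_E .$$
Now apply $w$ to the equation $\operatorname{Ind}E-l\operatorname{Ind}\mathbf d_0=\widetilde E-l\,\mathbf d$. $\square$

## 4. A norm equation

Take a pseudo-unitary malnormal subcategory $\mathcal D\subset\mathcal C$, and use the last section with $\mathcal B=\mathrm{Vec}$. Divisibility refers to the ring of all algebraic integers.

**Proposition 4.1.** *The number $\eta$ is rational. If $\eta=a/n$ with $a$ and $n$ coprime positive integers, then $\varepsilon=n-aF$ is a positive unit, and $i=n/\varepsilon$.*

**Proof** Let $\sigma$ be an automorphism of $\mathbb C$. The irreducible module $\sigma\mathbf d$ restricts to $\sigma\mathbf d_0$, so it is the extension given by Proposition 3.1. Then (3) reads
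$$\sigma(1/F-\eta)=\sigma(1/F)-\eta .$$
Thus every $\sigma$ fixes $\eta$.

From (1) we get $\eta=s/i$, and so $n-aF=n(i-sF)/i=n/i$. This shows that $\varepsilon$ is a positive algebraic integer with $1/\varepsilon=i/n=s/a$. Choose integers $x,y$ with $xn+ya=1$. Then $1/\varepsilon=xi+ys$ is also an algebraic integer. $\square$

**Proposition 4.2.** *For an irreducible $K_0$-module $E$ of dimension $l$, the number $u_E=n-alf_E$ divides $l$.*

**Proof** By (3), $f_{\widetilde E}=nf_E/u_E$, so $u_E$ divides $nf_E$. By (b) and (c), $f_E$ divides $F$. Since
$$u_E=\varepsilon+a\,(F-lf_E)\tag{4}$$
and $\varepsilon$ is a unit, $u_E$ is coprime to both $f_E$ and $a$. It therefore divides $n$, hence it divides $n-u_E=alf_E$, and hence it divides $l$. $\square$

**Proposition 4.3.** *Every irreducible $K_0$-module has a Galois conjugate $E$ with $(\dim E)f_E=F$.*

**Proof** Suppose that $E$ has dimension $l$ and that $lf_E\neq F$. By (b) and (c), $F/f_E$ is the Frobenius–Perron dimension of an object containing the unit exactly $l$ times. That object must have another constituent, so $F/f_E\ge l+1$. Also $f_E\ge l$, because $t(1)=1$. Now (4) gives
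$$u_E\ \ge\ \varepsilon+af_E\ >\ l .$$
Moreover $\sigma(u_E)=u_{\sigma E}$. If no conjugate of $E$ had the stated property, then every conjugate of the algebraic integer $l/u_E$ would lie strictly between 0 and 1. Its norm could not then be an integer. $\square$

**Proof of Theorem A(1)** By (c) the propositions above apply. As $F$ is rational, $(\dim E)f_E=F$ holds for every $E$. Then
$$1=t(1)=\sum_E\frac{\dim E}{f_E}=\frac{\dim K_0}{F}.$$
So $\sum_V d_V^2$ equals the number of simple objects of $\mathcal D$, and every $d_V$ is 1. $\square$

**Proof of Theorem B** Let $L\subset K_0$ be the rational span of the simple objects of $\mathcal D_{\rm ad}$. If $(\dim E)f_E=F$, then Proposition 2.5 gives $\pi(W)=1$ for all simple $W\in\mathcal D_{\rm ad}$. So each $x\in L$ acts on $E$ as $d(x)$.

By Proposition 4.3, $x$ acts on every irreducible module as a Galois conjugate of $d(x)$. Since $K_0$ is semisimple, $d$ is injective on $L$, and identifies it with a number field. This field contains $F=d(\sum_V VV^*)$.

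If $\sigma$ fixes $F$, then $\sigma\mathbf d_0$ has formal codegree $F$. By the first paragraph $\sigma d(x)=d(x)$ for all $x\in L$. Therefore $d(L)=\mathbb Q(F)$, which is the first assertion.

If $F$ has degree 2, then $\mathcal D_{\rm ad}$ has rank 2 and an object of irrational dimension. By Ostrik's classification [11], a rank 2 fusion category has $X^2=1$ or $X^2=1\oplus X$. Only the second is possible here.

In general the integers $a,n$ satisfy
$$\operatorname{Norm}_{\mathbb Q(F)/\mathbb Q}(n-aF)=\pm1 .$$
The left hand side is an irreducible integral binary form of the same degree as $F$. If this degree is at least 3, there are finitely many solutions by Thue's theorem [16]. So there are finitely many values of $\operatorname{FPdim}\mathcal C=nF/(n-aF)$. Each value bounds the rank and the fusion multiplicities of $\mathcal C$. By Ocneanu rigidity [3], each fusion ring comes from only finitely many categories. $\square$

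**Example 4.4.** Let $\mathcal D$ be the Fibonacci category, so that $F=\sqrt5\,\phi$ for the golden ratio $\phi$. The conjugate of $\varepsilon$ is $\varepsilon+a\sqrt5$, so $\varepsilon$ is a totally positive unit less than 1. Thus $\varepsilon=\phi^{-2j}$ for some $j\ge1$, and
$$i=1+aF/\varepsilon=1+\phi^2+\phi^4+\dots+\phi^{4j}.$$
Example 2.4 is the case $j=1$, where $\eta=1/4$.

## 5. The kernel

Take a fusion subcategory $\mathcal D\subset\mathcal C$ with a faithful grading $\mathcal D=\bigoplus_{g\in G}\mathcal D_g$ by a non-trivial finite group. No other condition is placed on either category. For categories of graded vector spaces the next result is Wielandt's theorem [17].

**Theorem 5.1.** *Suppose that a simple object $X\notin\mathcal D$ can be a constituent of $VXW$, with $V\in\mathcal D_g$ and $W\in\mathcal D_h$, only if $g=h=1$. Then the grading of $\mathcal D$ extends uniquely to a $G$-grading of $\mathcal C$.*

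**Proof** First we check (2) for $\mathcal B=\mathcal D_1$. Put
$$p_g=\frac1{\operatorname{FPdim}\mathcal B}\sum_{V\in\mathcal D_g\text{ simple}}d_V\,V .$$
Then $pV=Vp=d_V\,p_g$ for $V\in\mathcal D_g$, and $p_gp_h=p_{gh}$. So $A_0=\mathbb CG$.

The operator $x\mapsto pxp$ is idempotent, and its matrix has one strictly positive block for each double coset of $\mathcal B$. Each block has rank one by the Perron–Frobenius theorem. So the elements $pXp/d_X$, one for each double coset, form a basis of $A$.

In this basis, multiplication by $p_g$ on either side is a stochastic matrix with a stochastic inverse, and hence is a permutation. By hypothesis $G\times G$ permutes the basis elements outside $A_0$ freely. This proves (2).

Next we construct a grading. We have $t(p_g)=\delta_{g,1}|G|/F$, so an irreducible $G$-module $E$ of dimension $l$ has $f_E=F/l$. Then (3) gives
$$l\,f_{\widetilde E}=iF=\operatorname{FPdim}\mathcal C .$$
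Write $\widetilde E=pW$ for an irreducible $K$-module $W$. The inequality of Proposition 2.5 gives $\dim W\le l$. So $W=\widetilde E$, and we are in the case of equality.

Let $\pi(V)$ be the resulting unitary on $\bigoplus_E\widetilde E$. By Proposition 2.5 these unitaries form a finite group $\Gamma$, and $\pi$ is a faithful $\Gamma$-grading of $\mathcal C$. For $V\in\mathcal D_g$ the operator $\pi(V)$ is the action of $g$. So $G$ is a subgroup of $\Gamma$, and $\pi$ extends the grading of $\mathcal D$.

Now we show that $\Gamma=G$. The map $V\mapsto d_V\pi(V)$ is a surjection from $K$ onto the group algebra $\mathbb C\Gamma$, and sends $p$ to 1. So irreducible $\Gamma$-modules are irreducible $A$-modules. By Proposition 3.1, a non-trivial one having a $G$-fixed vector is free over $G$. Hence the permutation module on $\Gamma/G$ restricts to $G$ as the trivial module plus a free module, and each non-identity element of $G$ fixes exactly one coset.

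The theorem of Frobenius for groups now gives a retraction $\Gamma\to G$. Pulling $E$ back along it gives an extension of $E$, which must be $\widetilde E$. But $\Gamma$ acts faithfully on $\bigoplus_E\widetilde E$, so the retraction is injective.

Finally, any $G$-grading of $\mathcal C$ extending that of $\mathcal D$ defines an extension of every $E$. Uniqueness in Proposition 3.1 shows that this grading is $\pi$. $\square$

**Proof of Theorem A(2)** Grade $\mathcal D$ by its own group $G$ of simple objects. Malnormality says that $G\times G$ acts freely on the simple objects outside $\mathcal D$, which is the hypothesis of Theorem 5.1. A simple $M\ne1$ in the neutral component lies outside $\mathcal D$, so $gMg^{-1}\cong M$ implies $g=1$. $\square$

Every simple object of $\mathcal C$ is now uniquely of the form $g\otimes M$, with $g\in G$ and $M$ simple in $\mathcal N$. These $M$ are coset representatives whose products stay in $\mathcal N$, which is the analogue of $\tau$ being trivial in [1].

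## 6. Dimensions in the kernel

Keep the hypotheses of Theorem A.

**Proposition 6.1.** *Every object of $\mathcal C$ has integer dimension.*

**Proof** The module $\mathbf d_0$ is defined over $\mathbb Q$, so its unique extension $\mathbf d$ is fixed by every automorphism of $\mathbb C$. Each $d_V$ is therefore a rational algebraic integer. $\square$

**Proposition 6.2.** *If $|G|$ is even, then every simple object of $\mathcal C$ is invertible.*

**Proof** Take an involution $z\in G$. On replacing $\mathcal C$ by $\mathcal N\oplus\mathcal Nz$, we may assume that $G=\{1,z\}$. Give $\mathcal C$ the spherical structure in (c). Let $I$ be the adjoint of the forgetful functor from its centre, and let $\theta$ be the twist of the centre.

The underlying object of $I(V)$ is $\bigoplus_W WVW^*$ [3]. By adjunction and (a), for $x\in K$ we have
$$\langle I(x),I(x)\rangle=\sum_E|\chi_E(x)|^2, \tag{5}$$
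where $E$ runs over the irreducible $K$-modules.

Put $r=\sum d_M M$, summed over the simple objects of $\mathcal N$. Then $r/i$ is a central idempotent. It acts as 1 on the two irreducible modules which factor through the grading, and as 0 on the others. These others are free over $G$, so their characters vanish at $z$. Thus every character vanishes at $rz-iz$, and (5) gives
$$\sum_M d_M\,I(Mz)=i\,I(z),\qquad\langle I(z),I(z)\rangle=2 .$$
So $I(z)$ is a sum of two simple objects $Y_+$ and $Y_-$, and every $I(Mz)$ is a sum of copies of these.

By [10, Theorem 4.1], the Frobenius–Schur indicators are given by
$$\nu_k(V)=\operatorname{Tr}\big(\theta_{I(V)}^k\big)\big/\dim\mathcal C .$$
As $\nu_1(z)=0$, we get $d(Y_+)\theta_{Y_+}+d(Y_-)\theta_{Y_-}=0$. The twists have modulus one, so $\theta_{Y_+}=-\theta_{Y_-}$. Then $\theta^2$ is a scalar of modulus one on $I(Mz)$, and
$$|\nu_2(Mz)|=d(I(Mz))/\dim\mathcal C=d_M .$$
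The second indicator of a simple object is $0$ or $\pm1$, so $d_M=1$. $\square$

This completes the proof of Theorem A. There is one more case in which only groups occur.

**Proposition 6.3.** *If $m=1$ in Definition 2.1, then the simple objects of $\mathcal C$ form a group, which acts sharply 2-transitively on the cosets of $G$.*

**Proof** The non-unit simple objects of $\mathcal N$ are all conjugate under $G$, so they have a common integer dimension $c$. Decomposing $M\otimes M^*$ shows that $c$ divides $c^2-1$, so $c=1$. The group of simple objects has just one double coset of $G$ other than $G$ itself, and $G\times G$ acts freely on it. This is sharp 2-transitivity. $\square$

## 7. Semisimple Hopf algebras

Take a semisimple Hopf algebra $H$ and a proper non-trivial Hopf subalgebra $H_0$. Call $H_0$ malnormal if there are simple subcoalgebras $C_1,\dots,C_m$ for which inclusion and multiplication give a bijection
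$$H_0\oplus\bigoplus_j\,(H_0\otimes C_j\otimes H_0)\longrightarrow H .$$

**Theorem 7.1.** *A malnormal Hopf subalgebra $H_0$ is a group algebra $\mathbb CG$, and there is a Hopf algebra projection of $H$ onto it. Consequently $H$ is a biproduct $R\#\mathbb CG$, where $R$ is a braided Hopf algebra in the category of Yetter–Drinfeld modules over $G$. If $\dim H_0$ is even, then $H$ is the group algebra of a Frobenius group.*

**Proof** The displayed bijection is a map of coalgebras, and tensor products of simple coalgebras are simple. So the finite dimensional comodules of $H_0$ form a malnormal subcategory of those of $H$. Its Frobenius–Perron dimension is the integer $\dim H_0$.

By Theorem A(1), $H_0$ is spanned by a group $G$ of grouplike elements. The grading in Theorem A(2) splits $H$ into subcoalgebras $H_{(g)}$ with $g\in H_{(g)}$ and $H_{(g)}H_{(h)}\subset H_{(gh)}$. Sending $x\in H_{(g)}$ to $\epsilon(x)g$, where $\epsilon$ is the counit, defines the projection. Radford's theorem [14] then gives the biproduct.

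If $|G|$ is even, every simple comodule of $H$ is one dimensional by Theorem A(3). So $H$ is a group algebra, and Example 2.2 applies. $\square$
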